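\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\allowdisplaybreaks[4]

\begin{document}
\title{\textbf{Non-analyticity of the solutions to degenerate complex Monge-Amp\`ere equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the boundary regularity of plurisubharmonic solutions of
\[
\begin{cases}
\det (u_{j\bar k})=\Lambda(-u)^q\quad\text{in}\quad\Omega,\\
u=0\quad\text{on}\quad\partial\Omega,
\end{cases}
\]
where $\Omega\subset\subset\mathbb C^n$ is strongly pseudoconvex, $n\ge2$ and $q\in\{1,\dots,n\}$. The case $q=n$ is the eigenvalue problem. In contrast with the real equation, on a generic analytic domain no non-trivial solution is analytic in $\bar\Omega$. We find the exact threshold: Gevrey regularity of order $s$ always passes from $\partial\Omega$ to smooth solutions if and only if $s\ge1+q/2$. In particular, the eigenfunction of a generic small analytic perturbation of the ball belongs to $G^{1+n/2}(\bar\Omega)$ and is not analytic in $\bar\Omega$. The obstruction comes from the Reeb flow that the solution induces on the boundary.
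\end{abstract}

\section{Introduction}

Let $\Omega\subset\subset\mathbb C^n$, $n\ge2$, be a smooth strongly pseudoconvex domain, and let $q\in\mathbb Z^+$. Our subject is the problem
\begin{equation}\label{eq}
\begin{cases}
\det (u_{j\bar k})=\Lambda(-u)^q\quad\text{in}\quad\Omega,\\
u=0\quad\text{on}\quad\partial\Omega.
\end{cases}
\end{equation}
A \emph{solution} is a negative plurisubharmonic function $u\in C^2(\Omega)\cap C(\bar\Omega)$ satisfying \eqref{eq} for some constant $\Lambda>0$. It is \emph{smooth} if $u\in C^\infty(\bar\Omega)$.

The real problem $\det D^2u=\Lambda(-u)^q$ on a uniformly convex domain goes back to Lions \cite{Lions} and Tso \cite{Tso}. Although the equation degenerates on the boundary, its solutions are as regular as the domain. Smoothness of the eigenfunction up to the boundary is due to Hong, Huang and Wang \cite{HHW} in the plane, and to Le and Savin \cite{LS}, building on \cite{Savin}, in all dimensions. Huang and L\"u \cite{HL} then proved that for $q\in\mathbb Z^+$ the solutions are analytic in $\bar\Omega$ whenever $\partial\Omega$ is analytic. For the real $k$-Hessian eigenfunctions with $2\le k<n$, Qiu and Yan \cite{QY} recently proved smoothness and uniform ellipticity up to a uniformly convex boundary. Their analyticity therefore follows from the classical theorems of Morrey \cite{Morrey} and Friedman \cite{Friedman}.

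For the complex equation with a positive right-hand side, \cite{CKNS} and \cite{Morrey} again give analytic solutions for analytic data. Much less is known about \eqref{eq}. For $q=n$, Badiane and Zeriahi \cite{BZ} proved that an eigenfunction exists, is unique up to scaling, is smooth in $\Omega$, and has bounded Laplacian. Chu, Liu and McCleerey \cite{CLM} showed that it lies in $C^{1,1}(\bar\Omega)$ and asked about its higher boundary regularity.

The difference between the real and the complex problem can be seen in the linear models. The real model is the Grushin operator $\partial_t^2+t^q\Delta_y$, where $t$ is the distance to the boundary. The kernel of a complex Hessian is a complex subspace, so the model for \eqref{eq} has one more non-degenerate direction:
\begin{equation}\label{model}
v_{tt}+v_{xx}+t^q\Delta_yv=0,\qquad t>0,\quad x\in\mathbb R,\quad y\in\mathbb R^{2n-2}.
\end{equation}
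Here $\partial_x$ stands for the Reeb field of the contact form $d^cu|_{\partial\Omega}$. Operators of this type have non-analytic local solutions, as Baouendi and Goulaouic \cite{BG} discovered; see also \cite{Metivier}. This does not decide the question for \eqref{eq}. The same operators are globally analytic hypoelliptic on a torus \cite{CH}, and in our problem the field $\partial_x$ depends on the unknown solution.

To state the results, let $G^s(\bar\Omega)$, $s\ge1$, be the Gevrey class of functions satisfying
\begin{equation}\label{gev}
\sup_{\bar\Omega}|\partial^\alpha u|\le A^{|\alpha|+1}|\alpha|!^s\quad\text{for all }\alpha
\end{equation}
with some constant $A$. Thus $G^1=C^\omega$. Fix a bounded strongly pseudoconvex domain $\Omega_0=\{\rho<0\}$. We assume that $\rho\in C^\infty(\mathbb C^n)$ tends to $+\infty$ at infinity, and that near $\{\rho=0\}$ it is of class $G^s$ and has no critical point. Fix any $B>0$, and let $\mathcal X$ be the Banach space of real functions on $\mathbb C^n$ with
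\[
\|h\|_{\mathcal X}=\sup_{\alpha}\sup_{\mathbb C^n}\frac{|\partial^\alpha h|}{B^{|\alpha|}|\alpha|!^s}<\infty .
\]
For $h$ in a small open ball $\mathcal U\subset\mathcal X$ about $0$, the domain $\Omega_h=\{\rho+h<0\}$ is strongly pseudoconvex and has $G^s$ boundary.

\begin{theorem}\label{thmA}
Let $1\le q\le n$ and $1\le s<1+q/2$. The set of $h\in\mathcal U$ for which \eqref{eq} has a solution in $G^s(\bar\Omega_h)$ is meagre in $\mathcal U$. In particular, the complex Monge-Amp\`ere eigenfunction of a generic analytic strongly pseudoconvex domain is not analytic up to the boundary.
\end{theorem}

\begin{theorem}\label{thmB}
Let $q\in\mathbb Z^+$, $s\ge1$ and $\bar s=\max(s,1+q/2)$.
\begin{itemize}
\item[(i)] If $\partial\Omega$ is of class $G^s$, every smooth solution of \eqref{eq} belongs to $G^{\bar s}(\bar\Omega)$.
\item[(ii)] If $q\le n$, the set of $h\in\mathcal U$ for which \eqref{eq} has a smooth solution on $\Omega_h$ is open.
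\end{itemize}
\end{theorem}

The ball carries a smooth radial solution (Remark \ref{radial}). So the two theorems give the following unconditional statement.

\begin{corollary}\label{cor}
Let $\rho=|z|^2-1$, $1\le q\le n$ and $1\le s<1+q/2$. For every sufficiently small $h\in\mathcal X$, problem \eqref{eq} has a solution in $G^{1+q/2}(\bar\Omega_h)$. For all such $h$ outside a meagre set, this solution is not in $G^s(\bar\Omega_h)$. Hence, for $1\le q\le n$, all smooth solutions on all $G^s$ domains are of class $G^s$ if and only if $s\ge1+q/2$.
\end{corollary}

Theorem \ref{thmA} is proved in two steps. First, if the linearized Dirichlet problem preserves $G^s$ for some $s<1+q/2$, then the Reeb flow is Lipschitz uniformly in time. The reason is that a wave of frequency $\mu$ travels along a Reeb orbit at a cost of only $\exp(-C\mu^{2/(q+2)})$, while the flow changes its frequency. Second, the Reeb flow cannot stay uniformly Lipschitz under all small perturbations of the domain.

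\begin{remark}
We do not claim that the solution is smooth on every strongly pseudoconvex domain; Theorem \ref{thmA} does not need this. We also leave open whether the exponent $1+q/2$ in Theorem \ref{thmB}(i) can be replaced by a number strictly between $1$ and $1+q/2$ when $\partial\Omega$ is analytic.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thmB}(i) uses the inductive scheme of \cite{Friedman,MN}, a version of which also underlies \cite{HL}. Exponents such as $1+q/2$ are familiar from the linear theory \cite{DZ}. Interior Gevrey regularity for degenerate Monge-Amp\`ere equations in the plane was proved in \cite{CLX}. A failure of global analyticity for a linear problem of complex analysis was found by Christ \cite{Christ}. Exponential weights with slope between two eigenvalues go back to \cite{AN}, and the frame in Section 4 is that of \cite{GL}.
\end{remark}

Section 2 contains the estimates for the model \eqref{model} and two calculus lemmas. Theorem \ref{thmB} is proved in Section 3. Section 4 relates the linearized equation to the Reeb flow, and Section 5 completes the proof of Theorem \ref{thmA}. We use freely that $G^s$ is stable under products, composition, the implicit function theorem and flows of vector fields, with uniform bounds \cite{Komatsu}.

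\section{Estimates for the linear model equation}

Norms without a subscript are $L^2$ norms, or operator norms on $L^2$.

\begin{lemma}\label{poincare}
Let $X=\partial_t+b(t,x)\cdot\nabla_x$ with $b$ bounded in $C^1$. For all small $\delta>0$ and all real $w\in C^1_c([0,\infty)\times\mathbb R^d)$,
\[
\|w\|\le C\delta\|Xw\|+C\delta^{-q/2}\|t^{q/2}w\|.
\]
\end{lemma}
\begin{proof}
Let $f(t)=\min(t,2\delta-t)^+$. The identity $\int\operatorname{div}(fw^2X)=0$ gives
\[
\int_{t<\delta}w^2\le\int_{t>\delta}w^2+2\delta\|w\|\|Xw\|+C\delta\|w\|^2 .
\]
Since $\int_{t>\delta}w^2\le\delta^{-q}\|t^{q/2}w\|^2$, the lemma follows.
\end{proof}

Let $0<\kappa_1<\kappa_2<\cdots$ be such that the $\kappa_j^2$ are the Dirichlet eigenvalues of $-d^2/dt^2+t^q$ on $(0,\infty)$. We fix numbers
\[
0<\beta_1<\kappa_1<\beta_2<\kappa_2 .
\]
Let $\gamma$ be a smooth positive function on a compact interval $I$, and let $\lambda$ be a large parameter. For functions of $(t,x,y)\in(0,\infty)\times\mathbb R\times\mathbb R^d$ put
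\begin{align*}
\|W\|_*^2&=\int|W_t|^2+|W_x|^2+(\lambda^2+\lambda^{q+2}t^q)|W|^2,\\
\mathcal Q_\beta(W,\varphi)&=\int W_t\bar\varphi_t+(W_x+\beta\lambda\gamma W)(\bar\varphi_x-\beta\lambda\gamma\bar\varphi)+(\lambda\gamma)^{q+2}t^qW\bar\varphi .
\end{align*}
Here $\gamma=\gamma(x)$, and $W$ will always vanish for $x\notin I$. Let $\mathcal H$ be the space of functions with finite $*$-norm that vanish at $t=0$.

\begin{lemma}\label{gap}
Let $\beta\in\{\beta_1,\beta_2\}$. For all large $\lambda$ and all $W\in\mathcal H$ supported in $\{x\in I\}$,
\[
\|W\|_*\le C\sup\{|\mathcal Q_\beta(W,\varphi)|:\ \varphi\in\mathcal H,\ \|\varphi\|_*\le1\},
\]
with $C$ independent of $\lambda$.
\end{lemma}
\begin{proof}
Suppose first that $\gamma$ is constant. Expand in the Dirichlet eigenfunctions of $-\partial_t^2+(\lambda\gamma)^{q+2}t^q$, whose eigenvalues are $(\lambda\gamma\kappa_j)^2$, and take the Fourier transform in $x$. Then $\|\cdot\|_*^2$ is equivalent to the form with multiplier $\xi^2+\lambda^2\kappa_j^2$, while $\mathcal Q_\beta$ has the multiplier
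\[
\big(\xi-i\lambda\gamma(\beta-\kappa_j)\big)\big(\xi-i\lambda\gamma(\beta+\kappa_j)\big).
\]
Since $|\beta\pm\kappa_j|\ge c\kappa_j$, its modulus is at least $c(\xi^2+\lambda^2\kappa_j^2)$. This proves the estimate for constant $\gamma$.

By freezing $\gamma$, the estimate also holds for variable $\gamma$ if the $x$-support of $W$ is shorter than a constant independent of $\lambda$. Now take a fixed partition of unity $\{\zeta_i(x)\}$ with such short supports. We have
\[
|\mathcal Q_\beta(\zeta_iW,\varphi)-\mathcal Q_\beta(W,\zeta_i\varphi)|\le C\lambda^{-1}\|W\|_*\|\varphi\|_* ,\qquad \|\zeta_i\varphi\|_*\le2\|\varphi\|_* .
\]
Summing the estimates for the $\zeta_iW$ and absorbing $C\lambda^{-1}\|W\|_*$ finishes the proof.
\end{proof}

We shall use the profile
\[
a(x)=\frac1{2\pi}\int_{\mathbb R}e^{ix\xi-\xi^4}d\xi .
\]
It is entire, and $|a(z)|\le C\exp(C|\operatorname{Im}z|^{4/3})$. Shifting the contour shows that $a$ and $a'$ decay on $\mathbb R$ faster than any exponential. Moreover $\int a(x)e^{-kx}dx=e^{-k^4}$ for real $k$.

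\begin{lemma}\label{nosol}
Let $\gamma_0>0$. There is no function $U$ on $(0,\infty)\times\mathbb R$ such that
\[
U_{tt}+U_{xx}=\gamma_0^{q+2}t^qU,\qquad U(0,x)=a(x),
\]
and $e^{-\beta\gamma_0x}(|U|+|\nabla U|)\in L^2$ for both $\beta=\beta_1$ and $\beta=\beta_2$.
\end{lemma}
\begin{proof}
Since $\beta_1<\kappa_1<\beta_2$, the function $Z(t)=\int U(t,x)e^{-\kappa_1\gamma_0x}dx$ lies in $H^1(0,\infty)$. It solves $-Z''+\gamma_0^{q+2}t^qZ=(\kappa_1\gamma_0)^2Z$. The $L^2$ solutions of this equation are the multiples of the first Dirichlet eigenfunction, so $Z(0)=0$. But $Z(0)=e^{-(\kappa_1\gamma_0)^4}$.
\end{proof}

To localize in frequency we set
\begin{equation}\label{param}
\mu=\lambda^{1+q/2},\qquad\nu=\lambda\log\lambda,\qquad
\widehat{\Pi f}(\eta)=e^{-\nu\min(1,|\eta/\mu-e_1|)}\hat f(\eta),
\end{equation}
where the hat is the Fourier transform in $y\in\mathbb R^d$. Note that $\lambda=o(\nu)$, and that $\nu^\sigma=o(\mu)$ for every $\sigma<1+q/2$.

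\begin{lemma}\label{mult}
Let $1<\sigma<1+q/2$. Let $m(y)$ range over a bounded set of $G^\sigma(\mathbb R^d)$, with support in a fixed ball. Then, uniformly as $\lambda\to\infty$, the following operator bounds hold:
\[
\|\Pi m\Pi^{-1}-m\|\to0,\qquad\|\Pi e^{-\nu|y|^2}\Pi^{-1}\|\le e^{o(\nu)} .
\]
Moreover the function $\Pi(m)$ has $L^2$ norm at most $Ce^{-\nu/2}$.
\end{lemma}
\begin{proof}
We have $|\hat m(\eta)|\le Ce^{-c|\eta|^{1/\sigma}}$. By Young's inequality the first norm is at most
\[
C\int e^{-c|\eta|^{1/\sigma}}\big(e^{\nu\min(1,|\eta|/\mu)}-1\big)d\eta .
\]
This tends to $0$, because $\nu\min(1,|\eta|/\mu)\le\nu\mu^{-1/\sigma}|\eta|^{1/\sigma}$. In the same way the second norm is at most
\[
C\nu^{-d/2}\int e^{-|\eta|^2/(4\nu)+\nu|\eta|/\mu}d\eta\le Ce^{C\nu^3/\mu^2}.
\]
For the last claim, treat $|\eta|\le\mu/2$ and $|\eta|>\mu/2$ separately.
\end{proof}

The last lemma is a variant of the composition lemma of Friedman \cite{Friedman}. Let $p(x)$ be a smooth vector function. Let $\mathcal G(x,p)$ satisfy, at the points $(x,p(x))$,
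\begin{equation}\label{G}
|\partial_x^\alpha\partial_p^\beta\mathcal G|\le C_1^{|\alpha|+|\beta|+1}|\alpha|!^s\,|\beta|! .
\end{equation}
For an integer $\ell\ge2$ and $|\alpha|=k\ge2\ell$, define $\mathcal R_\alpha$ by
\begin{equation}\label{rem}
\partial^\alpha[\mathcal G(x,p)]=\sum_{|\beta|<\ell}\binom\alpha\beta\partial^\beta[\mathcal G_p(x,p)]\cdot\partial^{\alpha-\beta}p+\mathcal R_\alpha .
\end{equation}

\begin{lemma}\label{comp}
Suppose that $|\partial^\beta p|\le C_2H^{(|\beta|-\ell)^+}(|\beta|-\ell)^+!^{\,s}$ for $1\le|\beta|\le k-\ell$. There are $H_0$ and $C$, independent of $k$ and $H$, such that for $H\ge H_0$
\[
|\mathcal R_\alpha|\le CH^{k-2\ell}(k-\ell)!\,(k-2\ell)!^{s-1}.
\]
\end{lemma}
\begin{proof}
A term of Fa\`a di Bruno's formula contains at most one derivative of $p$ of order greater than $k-\ell$. The terms that contain one add up to the sum in \eqref{rem}. Hence
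\[
|\mathcal R_\alpha|\le k!\sum_{m\ge0}\ \sum_{j_0+\dots+j_m=k}C^{j_0+m+1}j_0!^{s-1}\prod_{i=1}^m\frac{H^{j_i'}\,j_i'!^s}{j_i!},
\]
where $1\le j_i\le k-\ell$ and $j_i'=(j_i-\ell)^+$ for $i\ge1$.

Put $j_0'=(j_0-2\ell)^+$ and $S=\sum_{i\ge1}j_i'$. Then $j_0'+S\le k-2\ell$. This is clear if $j_0'>0$ or if two of the $j_i'$ are positive, and otherwise it follows from $j_i\le k-\ell$. Also $S\le k-j_0-m$. Therefore
\[
H^S\le H^{k-2\ell}H_0^{2\ell-j_0-m},\qquad\prod_{i\ge0}j_i'!^{s-1}\le(k-2\ell)!^{s-1}.
\]
Furthermore $j_0!^{s-1}\le C^{j_0+1}j_0'!^{s-1}(1+j_0)^{-\ell}$, and $j_i'!/j_i!\le C(1+j_i)^{-\ell}$ for $i\ge1$. Finally
\[
\sum_{j_0+\dots+j_m=k}\ \prod_{i\ge0}(1+j_i)^{-\ell}\le C^m(1+k)^{-\ell}.
\]
For large $H_0$ the remaining sum over $m$ is a convergent geometric series. Since $k!(1+k)^{-\ell}\le(k-\ell)!$, the lemma follows.
\end{proof}

\section{Gevrey regularity of the solutions}

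We first prove a local result that does not use the Monge-Amp\`ere structure. Let $Q_r=(0,2-r)\times(-2+r,2-r)^d$, with coordinates $(t,x)$. Consider
\begin{equation}\label{local}
u_{tt}=\mathcal G(t,x,p),\qquad p=(u,\nabla u,\nabla_x\nabla u).
\end{equation}
Its linearization at $u$ can be written as
\[
\mathcal Lw=w_{tt}+2b^iw_{ti}+(b^ib^j+a^{ij})w_{ij}+\text{lower order terms},
\]
where $i,j$ refer to the variables $x$.

\begin{theorem}\label{thmlocal}
Let $s\ge1+q/2$. Let $u\in C^\infty(\bar Q_{-1})$ solve \eqref{local} and be constant on $\{t=0\}$. Suppose that $(a^{ij})\ge c_0t^qI$ with $c_0>0$, and that \eqref{G} holds along $u$, with $(t,x)$ in place of $x$. Then $u\in G^s(\bar Q_1)$. The Gevrey constant depends only on $d,q,s,c_0,C_1$ and $\|u\|_{C^{k_*}}$, where $k_*=k_*(d,s)$.
\end{theorem}
\begin{proof}
In Steps 1--3, $\partial^\alpha$ denotes derivatives in $x$ only, and $\|\cdot\|_r$ is the norm of $L^2(Q_r)$, $0<r\le1$. Put $X=\partial_t+b^i\partial_i$, $\Gamma(w)^2=(Xw)^2+a^{ij}w_iw_j$, and
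\begin{gather*}
E_k(r)=\max_{|\alpha|=k}\|\Gamma(\partial^\alpha u)\|_r,\qquad
M_k(r)=\max_{|\alpha|\le k-1}\|\partial^\alpha u\|_{H^1(Q_r)},\\
T_k(r)=\max_{|\alpha|\le k-2}\|\partial^\alpha u_{tt}\|_r .
\end{gather*}
Fix an integer $\ell$ with $(s-1)\ell\ge s(d+3)$. Let $k_0=\ell+d+3$, so that $k_0\le2\ell-1$, and let $k_*=3\ell+1$. Set
\[
m_k(r)=(A_1r^{-s})^{(k-k_0)^+}(k-k_0)^+!^{\,s}.
\]
We show by induction that, for suitable $A_0,A_1\ge1$,
\begin{equation}\label{ind}
M_k(r)+T_k(r)+\frac rkE_k(r)\le A_0m_k(r),\qquad k\ge2,\quad0<r\le1 .
\end{equation}
Choose $A_0$ so that this holds for $k<k_*$, whatever $A_1\ge1$ is. Let $k\ge k_*$ and assume \eqref{ind} for all smaller indices. The constants $C$ below may depend on $A_0$, but not on $k$, $r$ or $A_1$. Note that
\begin{equation}\label{mk}
(k/r)^{sj}m_{k-j}(r)\le Cm_k(r)/A_1,\qquad1\le j\le\ell .
\end{equation}

\emph{Step 1: the differentiated equation.} On $Q_r$, the supremum of $|w|$ is controlled by the norms $\|\partial_t^i\partial^\alpha w\|_r$ with $i\le1$ and $|\alpha|\le d$. So for $|\beta|\le k-\ell$ the induction hypothesis gives $|\partial^\beta p|\le Cm_{|\beta|+d+3}(r)$ in $Q_r$. For large $A_1$, Lemma \ref{comp} applies with $H=A_1r^{-s}$. By the choice of $\ell$ we have $(k-\ell)!(k-2\ell)!^{s-1}\le C(k-k_0)!^s$. Hence
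\begin{equation}\label{Rbound}
|\mathcal R_\alpha|\le Cm_k(r)/A_1\quad\text{in }Q_r,\qquad|\alpha|\in\{k-2,k\}.
\end{equation}

Let $|\alpha|=k$. Then $\mathcal L\partial^\alpha u$ is the right side of \eqref{rem} without the term $\beta=0$. The coefficients $\partial^\beta[\mathcal G_p]$ with $|\beta|<\ell$ are bounded. So the terms with $|\beta|=j\ge2$ have norm at most $Ck^jM_{k+2-j}$. The terms with $|\beta|=1$ have total multiplicity $k$, and their second order parts have the form
\[
2(\partial_lb^i)Xw_i+(\partial_la^{ij})w_{ij},\qquad w=\partial^{\alpha-\beta}u .
\]
Oleinik's inequality for nonnegative $C^2$ matrices \cite[Lemma 1.7.1]{OR} states that
\[
|(\partial_la^{ij})w_{ij}|^2\le C\sum_ma^{ij}w_{im}w_{jm}\quad\text{in }Q_0 .
\]
So these terms have norm at most $Ck(E_k+M_k)$. With \eqref{mk} and \eqref{Rbound} we obtain
\begin{equation}\label{Lbound}
\|\mathcal L\partial^\alpha u\|_r\le C\big(kE_k(r)+k^2M_k(r)+k^2m_k(r)/A_1\big).
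\end{equation}

\emph{Step 2: the energy estimate.} The numbers
\[
\mathbf M=\sup_{0<r\le1}\frac{M_k(r)}{m_k(r)},\qquad\mathbf E=\sup_{0<r\le1}\frac{rE_k(r)}{km_k(r)}
\]
are finite. Let $r'=r(1-1/k)$, so that $m_k(r')\le Cm_k(r)$. Take a cut-off function $\zeta$ equal to $1$ on $Q_r$, vanishing near $\partial Q_{r'}\cap\{t>0\}$, with $|\nabla^i\zeta|\le C(k/r)^i$ for $i\le2$. The function $v=\partial^\alpha u$, $|\alpha|=k$, vanishes at $t=0$. Integrating $\zeta^2\mathcal L(v^2)$ by parts twice gives
\[
\|\zeta\Gamma(v)\|^2\le C\|\mathcal Lv\|_{r'}\|v\|_{r'}+C(k/r)^2\|v\|_{r'}^2 .
\]
By \eqref{Lbound}, $\mathbf E^2\le C\mathbf M(\mathbf E+\mathbf M+A_1^{-1})$. Therefore
\begin{equation}\label{EM}
\mathbf E\le C(\mathbf M+A_1^{-1}).
\end{equation}

\emph{Step 3: closing the induction.} We have $\|t^{q/2}v\|_{r'}\le CE_{k-1}(r')$. Lemma \ref{poincare}, applied to $\zeta v$ with $\delta=\varepsilon r/k$, gives
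\[
\|v\|_r\le C\varepsilon\Big(\frac rkE_k(r')+M_k(r')\Big)+C_\varepsilon(k/r)^{q/2}E_{k-1}(r').
\]
The last term is at most $C_\varepsilon(k/r)^{1+q/2}m_{k-1}(r)$. Because $s\ge1+q/2$, \eqref{mk} bounds it by $C_\varepsilon m_k(r)/A_1$. Since $\partial_t=X-b^i\partial_i$, we also have
\[
M_k(r)\le C\Big(M_{k-1}(r)+E_{k-1}(r)+\max_{|\alpha|=k}\|\partial^\alpha u\|_r\Big).
\]
Hence $\mathbf M\le C\varepsilon(\mathbf E+\mathbf M)+C_\varepsilon/A_1$. For small $\varepsilon$, this and \eqref{EM} give $\mathbf E+\mathbf M\le C/A_1$. Finally, for $|\alpha|=k-2$, \eqref{local} and \eqref{rem} give
\[
\|\partial^\alpha u_{tt}\|_r\le C\sum_{j<\ell}k^jM_{k-j}(r)+\|\mathcal R_\alpha\|_r\le Cm_k(r)/A_1 .
\]
So \eqref{ind} holds for $k$, provided $A_1$ exceeds a constant independent of $k$.

\emph{Step 4: normal derivatives.} By \eqref{ind}, the derivatives of $u$ containing at most one $\partial_t$ satisfy $G^s$ bounds on $\bar Q_1$. Differentiate \eqref{local} repeatedly, as in the Cauchy--Kovalevskaya theorem. At a given point, this expresses any derivative of $u$ of order $k\ge2$ as a universal polynomial with nonnegative coefficients. Its variables are of two kinds, and we assign weights to them:
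\begin{itemize}
\item the derivatives $\partial_{t,x}^\alpha\partial_p^\beta\mathcal G$, of weight $|\alpha|$;
\item the derivatives of $u$ of order $j$ with at most one $\partial_t$, of weight $(j-2)^+$.
\end{itemize}
By induction on the number of $t$-derivatives, each monomial has total weight at most $k-2$. A variable of weight $j$ obeys a bound of analytic type multiplied by $j!^{s-1}$. So the polynomial is at most $(k-2)!^{s-1}$ times its value on fixed analytic majorants. By the Cauchy--Kovalevskaya theorem for the majorant problem, that value is at most $C^{k+1}k!$. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(i)]
The solution is analytic in $\Omega$ by \cite{Morrey}. Let $U^{j\bar k}$ be the cofactor matrix of $(u_{j\bar k})$. Since $u$ is subharmonic, $du\ne0$ on $\partial\Omega$. So $u$ is a defining function, and strong pseudoconvexity gives
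\begin{equation}\label{nonchar}
U^{j\bar k}u_ju_{\bar k}>0\quad\text{on }\partial\Omega .
\end{equation}
Take $G^s$ coordinates $(t,x)$ that flatten the boundary. The determinant is an affine function of $u_{tt}$, with positive coefficient by \eqref{nonchar}. Hence, after a dilation, \eqref{eq} takes the form \eqref{local}, where $\mathcal G$ is rational in $p$ with $G^s$ coefficients.

The eigenvalues of $(U^{j\bar k})$ are at least $\det(u_{j\bar k})/\sum u_{j\bar j}\ge ct^q$. The number $a^{ij}\xi_i\xi_j$ is a value of the principal symbol of $\mathcal L$ at a covector with tangential part $\xi$. So $(a^{ij})\ge c_0t^qI$, and Theorem \ref{thmlocal} applies with the exponent $\bar s$.
\end{proof}

From now on $q\le n$. We fix $z_0\in\Omega_0$ and call a solution \emph{normalized} if $u(z_0)=-1$. This can always be arranged, since multiplying $u$ by a positive constant only changes $\Lambda$.

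\begin{lemma}\label{unique}
Problem \eqref{eq} has at most one smooth normalized solution.
\end{lemma}
\begin{proof}
Let $(u,\Lambda)$ and $(\tilde u,\tilde\Lambda)$ be two such solutions. Put $m=\max_{\bar\Omega}\tilde u/u$ and $\tilde m=\max_{\bar\Omega}u/\tilde u$. Since $m\tilde m\ge1$, after exchanging the two solutions we may assume $m^{n-q}\Lambda\ge\tilde\Lambda$. Then $w=mu-\tilde u\le0$ and $\det(mu_{j\bar k})\ge\det(\tilde u_{j\bar k})$. The arithmetic-geometric mean inequality gives $\tilde U^{j\bar k}w_{j\bar k}\ge0$.

By the choice of $m$, either $w$ has an interior zero or $dw$ vanishes at a boundary point. Hopf's lemma holds here because of \eqref{nonchar}. So $w\equiv0$ in both cases, and the normalization gives $m=1$.
\end{proof}

We compare the domains by means of the diffeomorphisms
\begin{equation}\label{Fh}
F_h:\bar\Omega_0\to\bar\Omega_h,\qquad F_h(z)=z+\chi(z)\tau_h(z)\nabla\rho(z).
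\end{equation}
Here $\tau_h(z)$ is the small root of $(\rho+h)(z+\tau\nabla\rho(z))=\rho(z)$. The smooth function $\chi$ equals $1$ near $\partial\Omega_0$ and is supported in a thin neighbourhood of $\partial\Omega_0$ that avoids $z_0$. The maps $F_h$ depend continuously on $h$ in $C^\infty$, and they are uniformly of class $G^s$ on a fixed collar of $\partial\Omega_0$.

\begin{proof}[Proof of Theorem \ref{thmB}(ii)]
After changing $\rho$, we may assume that $\Omega_0$ has a smooth normalized solution $(u_0,\Lambda_0)$, and we must solve \eqref{eq} on $\Omega_h$ for small $h$. By (i), $u_0\in G^{\bar s}(\bar\Omega_0)$.

Let $\Psi_\varepsilon:\bar\Omega_0\to\{u_0\le-\varepsilon\}$ be the flow of a smooth vector field that equals $-\nabla u_0/|\nabla u_0|^2$ near the boundary and vanishes near $z_0$. For small $\varepsilon>0$ and small $h$, the maps
\[
F^\tau=(1-\tau)\Psi_\varepsilon+\tau F_h,\qquad0\le\tau\le1,
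\]
are embeddings close to the identity. They are uniformly of class $G^{\bar s}$ near $\partial\Omega_0$. On $F^\tau(\Omega_0)$ consider the non-degenerate problem
\begin{equation}\label{reg}
\det(u_{j\bar k})=\Lambda(-u)^q,\qquad u=-\varepsilon\ \text{on the boundary},\qquad u(z_0)=-1,
\end{equation}
for plurisubharmonic $u$ smooth up to the boundary. Put
\[
\Delta=\|u\circ F^\tau-u_0\|_{C^{k_*}}+|\Lambda-\Lambda_0| .
\]

Fix a small $\delta>0$. If $\Delta\le\delta$, then $-u$ is at least a fixed multiple of the distance to the boundary, and the boundary is uniformly non-characteristic. So Theorem \ref{thmlocal} and the interior Schauder estimates bound $u\circ F^\tau$ in every $C^k$, uniformly in $\varepsilon$, $h$ and $\tau$. It follows that $\Delta\le\delta$ implies $\Delta\le\delta/2$ when $\varepsilon$ and $h$ are small. Otherwise a limit as $(\varepsilon,h)\to0$ would contradict Lemma \ref{unique}.

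The set of $\tau$ for which \eqref{reg} has a solution with $\Delta\le\delta$ is therefore closed, and it contains $0$. To see that it is open, linearize the logarithm of the equation in $(u,\log\Lambda)$. We get
\[
(v,c)\mapsto\mathcal Pv-c,\qquad\mathcal P=u^{j\bar k}\partial_j\partial_{\bar k}+\frac q{-u},
\]
acting on functions $v$ that vanish on the boundary and at $z_0$. Since $-u\ge\varepsilon$ and $\mathcal P(-u)=q-n\le0$, the operator $\mathcal P$ satisfies the maximum principle. Its Dirichlet problem is uniquely solvable, and $(\mathcal P^{-1}1)(z_0)<0$. So the linearization is invertible in H\"older spaces. The implicit function theorem and Schauder regularity give openness.

Thus \eqref{reg} is solvable at $\tau=1$, with bounds independent of $\varepsilon$. Let $\varepsilon\to0$.
\end{proof}

\begin{remark}\label{radial}
For $u=f(|z|^2)$ with $\Lambda=1$ and $f(0)=-1$, the equation in \eqref{eq} becomes
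\[
f'(\tau)=\Big(n\int_0^1\sigma^{n-1}(-f(\sigma\tau))^qd\sigma\Big)^{1/n}.
\]
The contraction principle gives an analytic solution near $0$. It continues as a solution of the equation $((\tau f')^n)'=n\tau^{n-1}(-f)^q$, which is regular since $\tau f'$ is positive and increasing while $f<0$. For the same reason $f$ reaches $0$ at a finite $\tau$. A dilation gives a smooth solution on the unit ball.
\end{remark}

\section{The linearized equation and the Reeb flow}

In this section $\Omega=\Omega_0$ and $u$ is a smooth normalized solution. The linearized operator is
\[
Lv=U^{j\bar k}v_{j\bar k}+q\Lambda(-u)^{q-1}v .
\]
Let $d^c=i(\bar\partial-\partial)$, $\theta=d^cu$ and $\omega=d\theta$, and let $J$ be the complex structure. Near $\partial\Omega$ the form $\omega$ is positive on $H=\ker du\cap\ker\theta$. The $\omega$-orthogonal complement of $H$ is a complex line. It is spanned by vector fields $N$ and $R=JN$ with
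\[
du(N)=\theta(R)=1,\qquad du(R)=\theta(N)=0 .
\]
Thus $\omega=\omega_H+r\,du\wedge\theta$, where $\omega_H$ annihilates $N$ and $R$. Let $dm=du\wedge\theta\wedge\omega^{n-1}$, which is a volume form near $\partial\Omega$. Since $\omega^n=nr\,dm$, equation \eqref{eq} shows that $r=(-u)^q\tilde r$ with $\tilde r$ smooth and positive.

On $\partial\Omega$, $\theta$ is a contact form and $R$ is its Reeb field. We write $\Phi^\tau$ for the flow of $R$ on $\partial\Omega$. It preserves $\theta$, and hence $H$ and $\theta\wedge\omega^{n-1}$.

\begin{lemma}\label{frame}
Near $\partial\Omega$, the bracket $[N,R]$ is $(-u)^q$ times a smooth vector field. For real $v$,
\begin{equation}\label{form}
dv\wedge d^cv\wedge\omega^{n-1}=\big((Nv)^2+(Rv)^2+r|d_Hv|^2\big)dm ,
\end{equation}
where $|d_Hv|$ is the norm of $dv|_H$ in the metric $\omega(\cdot,J\cdot)$.
\end{lemma}
\begin{proof}
We have $i_N\omega=r\theta$ and $i_R\omega=-r\,du$. Also $du([N,R])=0$ and $\theta([N,R])=-r$. For a section $Y$ of $H$ we have $du([N,Y])=0$ and $\theta([R,Y])=0$. So the identity $d\omega(N,R,Y)=0$ reduces to
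\[
\omega([N,R],Y)=Yr=(-u)^qY\tilde r .
\]
This proves the first claim. For \eqref{form}, insert $dv=(Nv)du+(Rv)\theta+d_Hv$ and $\omega^{n-1}=\omega_H^{n-1}+(n-1)r\,du\wedge\theta\wedge\omega_H^{n-2}$.
\end{proof}

Up to a constant factor, $U^{j\bar k}v_{j\bar k}$ is the density of $dd^cv\wedge\omega^{n-1}$. So $L$ is formally self-adjoint, the principal part of its Dirichlet form is \eqref{form}, and its natural boundary condition is $Nv=0$.

\begin{lemma}\label{solve}
{\rm(i)} The map $(v,c)\mapsto\big(Lv-c(-u)^q,\ v|_{\partial\Omega},\ v(z_0)\big)$ is an isomorphism of Fr\'echet spaces from $C^\infty(\bar\Omega)\times\mathbb R$ onto $C^\infty(\bar\Omega)\times C^\infty(\partial\Omega)\times\mathbb R$.

{\rm(ii)} The space $\{Nv|_{\partial\Omega}:\ v\in C^\infty(\bar\Omega),\ Lv=0\}$ has finite codimension in $C^\infty(\partial\Omega)$.
\end{lemma}
\begin{proof}
We use the following theorem of Kohn and Nirenberg \cite{KN}. Let $Q(v,v)=\int A^{ab}\partial_av\partial_bv+bv^2$ have smooth coefficients, with $A\ge0$ symmetric, $b\ge1$, and $\partial\Omega$ non-characteristic. Suppose that $Q$-bounded sets are precompact in $L^2$. Then, for the Dirichlet or the natural boundary condition, the associated operator has discrete spectrum and smooth eigenfunctions, and the Fredholm alternative holds in $C^\infty(\bar\Omega)$.

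Take the form of $C-L$ with a large constant $C$. The boundary is non-characteristic by \eqref{nonchar}. Integration along $N$ gives $\int_{\{-u<\delta\}}v^2\le C\delta\,Q(v,v)$. Together with Rellich's theorem in the interior, this gives the compactness. So (ii) holds, and the map in (i) has index zero.

It remains to prove injectivity. Let $Lv=c(-u)^q$ and $v|_{\partial\Omega}=0$. Note that $Lu=(n-q)\Lambda(-u)^q$. If $q=n$, pairing with $u$ gives $c=0$. If $q<n$, we reduce to $c=0$ by subtracting a multiple of $u$ from $v$. Writing $v=u\phi$, we then have
\[
0=-\int_\Omega vLv=\int_\Omega u^2U^{j\bar k}\phi_j\phi_{\bar k}+(n-q)\Lambda(-u)^{q+1}\phi^2 .
\]
So in both cases the original $v$ is a multiple of $u$. It vanishes if $v(z_0)=0$. The inverse is continuous by the open mapping theorem.
\end{proof}

For a smooth function $g$, let $v=Sg$ be the solution of
\begin{equation}\label{lin}
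Lv=c(-u)^q\ \text{in }\Omega,\qquad v=\frac{|\nabla u|}{|\nabla\rho|}\,g\ \text{on }\partial\Omega,\qquad v(z_0)=0,
\end{equation}
where the constant $c$ is part of the unknown. The following is the main step of the paper.

\begin{theorem}\label{key}
Let $1\le s<1+q/2$ and $u\in G^s(\bar\Omega)$. Suppose that there is a closed collar $\mathcal C$ of $\partial\Omega$ such that $Sg\in G^s(\mathcal C)$ for every $g\in\mathcal X$. Then
\[
\sup_{\tau\in\mathbb R}\ \sup_{\partial\Omega}|D\Phi^\tau|<\infty .
\]
\end{theorem}
\begin{proof}
For each $A$, the set of $g\in\mathcal X$ such that $Sg$ satisfies \eqref{gev} on $\mathcal C$ is closed, convex and symmetric. By Baire's theorem one of these sets contains a ball about $0$. So for some $A$,
\begin{equation}\label{unif}
\sup_{\mathcal C}|\partial^\alpha Sg|\le A^{|\alpha|+1}|\alpha|!^s\|g\|_{\mathcal X}.
\end{equation}
We extend $S$ to complex $g$ by linearity. Fix $\sigma\in(s,1+q/2)$, put $d=2n-2$, and use the notation \eqref{param}.

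Suppose that $D\Phi^\tau$ is unbounded. Let $K$ be a large number, to be fixed in Step 3. After that we let $\lambda\to\infty$.

\emph{Step 1: coordinates along an orbit.} The map $D\Phi^\tau$ preserves $R$, and it is symplectic on $H$. So for any $K'$ there is $T>0$ such that $|D\Phi^T(p)|_H|>K'$ for all $p$ in a non-empty open set.

We may assume that $\tau\mapsto\Phi^\tau(p)$ is injective on $[-1,T+1]$. This is clear if the open set contains a non-periodic point. Otherwise the minimal period $P$ is finite and lower semicontinuous on that set, and we take for $p$ a point of continuity. Near $p$, the function $P$ is then given by the return time to a local section, so it is smooth. Pulling back $\theta$ by $\Phi^{P(\cdot)}=\mathrm{id}$ gives $dP=0$. Hence $D\Phi^{P(p)}(p)$ is the identity, and we may reduce $T$ modulo $P(p)$. For large $K'$ we then have $3<T<P(p)-3$.

Let $y$ be orthonormal coordinates on $H_p$, and let $\pi$ be the nearest point projection to $\partial\Omega$. For small $\delta$, the map
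\begin{equation}\label{coord}
(t,x,y)\mapsto\exp(-tN)\,\Phi^x(\pi(p+y))
\end{equation}
gives $G^s$ coordinates on the box $\mathcal B=\{0\le t<\delta,\ -1<x<T+1,\ |y|<\delta\}$, with $t=-u$. Let the $y_1$-axis be the direction most expanded by $D\Phi^T(p)|_H$. If $K'$ is large enough, the Euclidean norm of $dy_1$ on $T\partial\Omega$ satisfies
\begin{equation}\label{small}
|dy_1|<1/K\quad\text{at }\Phi^T(p).
\end{equation}

We have $\partial_t=-N$, and $R=\partial_x$ at $t=0$. By Lemma \ref{frame}, $R-\partial_x$ is $t^{q+1}$ times a $G^s$ vector field. Put $D=(\partial_t,\partial_x,t^{q/2}\nabla_y)$. By \eqref{form}, a solution of \eqref{lin} satisfies
\begin{equation}\label{weak}
\int\langle\mathbf ADv,D\varphi\rangle=\int(b_0v+cb_1)\bar\varphi
\end{equation}
for all $\varphi\in H^1$ with compact support in $\mathcal B$ that vanish at $t=0$. Here $b_0,b_1\in G^s$, and the entries of the real matrix $\mathbf A$ are finite sums of $G^s$ functions times nonnegative powers of $t^{1/2}$.

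The density of $dm$ at $(0,x,0)$ is independent of $x$, because the flow preserves $\theta\wedge\omega^{n-1}$. After dividing by this constant,
\[
\mathbf A_0(x):=\mathbf A(0,x,0)=\operatorname{diag}(1,1,G(x)),
\]
where $G(x)$ is a positive definite $d\times d$ matrix. We set
\[
\gamma=G_{11}^{1/(q+2)},\qquad\psi(x)=\int_x^T\gamma,\qquad I=[-1,T+1].
\]
Thus $\mu^2G_{11}=(\lambda\gamma)^{q+2}$.

Fix a $G^\sigma$ cut-off function $\chi=\chi_0(t,y)\chi_1(x)$ with compact support in $\mathcal B$, where $\chi_0=1$ near $(0,0)$ and $\chi_1=1$ on $[0,T+\frac12]$. We call $m(t,x,y)$ \emph{admissible} if it has compact support in $\mathcal B$ and the functions $m(t,x,\cdot)$ are bounded in $G^\sigma$.

\emph{Step 2: the boundary data.} On $\partial\Omega$ let
\[
g_0=\chi_2(x)\chi_3(y)\,a(\lambda(x-T))\,e^{i\mu y_1}.
\]
Here $\chi_2,\chi_3\ge0$ are $G^\sigma$ cut-off functions equal to $1$ near $T$ and near $0$, respectively. Their supports are so small that $\chi=1$ and $|dy_1|<1/K$ on the support of $g_0$. Using $\pi$, extend $g_0|\nabla\rho|/|\nabla u|$ to a function on $\mathbb C^n$ of the form
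\[
\tilde g=m\,a(\lambda\varphi_0)\,e^{i\mu\varphi_1}.
\]
Here $m,\varphi_0,\varphi_1$ are real $G^\sigma$ functions independent of $\lambda$, the support of $m$ is compact, and $|\nabla\varphi_1|<1/K$ on it.

Let $k=\lceil\nu\rceil$. To compute the $k$-th derivative of $\tilde g$ along a line at a point of $\operatorname{supp}m$, we may replace $m,\varphi_0,\varphi_1$ by their Taylor polynomials of degree $k$ on that line. Consider the complex circle of radius $\varrho=Kk/\mu$. Since $\varrho=o(k^{1-\sigma})$, on this circle the Taylor polynomials satisfy
\[
|m|\le C,\qquad|\operatorname{Im}\varphi_0|\le C\varrho,\qquad|\operatorname{Im}\varphi_1|\le\varrho/K+C\varrho^2 .
\]
Also $(\lambda\varrho)^{4/3}=o(k)$, because $q\ge1$. For large $\lambda$, Cauchy's inequality therefore bounds the derivative by $k!\varrho^{-k}e^{2k}\le(e^2\mu/K)^k$. So the Fourier transform of $\tilde g$ on $\mathbb R^{2n}$ is at most $C(e^2\mu/(K|\xi|))^k$.

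Let $g$ be obtained from $\tilde g$ by restricting the Fourier transform to $|\xi|\le e^3\mu/K$. Then $|\partial^\alpha g|\le\mu^C(e^3\mu/K)^{|\alpha|}$ for all $\alpha$, and
\begin{equation}\label{gbound}
\|g-\tilde g\|_{C^1}\le\mu^Ce^{-\nu},\qquad\|g\|_{\mathcal X}\le\mu^C\exp\Big(s\Big(\frac{e^3\mu}{KB}\Big)^{1/s}\Big).
\end{equation}
Let $v=Sg$. By Lemma \ref{solve}(i),
\begin{equation}\label{poly}
\|v\|_{C^2}+|c|\le\mu^C .
\end{equation}

\emph{Step 3: near $x=0$, $v$ is very small at the frequency $\mu e_1$.} There is $\delta_0>0$ such that the maps \eqref{coord} are of class $G^s$ on $\{t\le\delta_0,\ |x|\le1,\ |y|\le\delta_0\}$, uniformly in $p$ and in the choice of axes. We may assume $\delta\le\delta_0/2$.

For $l\in\mathbb Z^+$ take $\zeta_l(y)$ supported in $\{|y|<\delta_0\}$ and equal to $1$ for $|y|\le\delta_0/2$, with $|\partial^\alpha\zeta_l|\le(Cl)^{|\alpha|}$ for $|\alpha|\le l$; see \cite[Theorem 1.4.2]{Hormander}. Let $f$ be $v$ or a component of $Dv$. By \eqref{unif},
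\[
|\widehat{\zeta_lf}(t,x,\eta)|\le C(A'l^s/|\eta|)^l\|g\|_{\mathcal X},\qquad t\le\delta_0,\quad|x|\le1,
\]
where $A'$ is \emph{independent of $K$}. We now fix $K$ so large that
\[
s\Big(\frac{e^3}{KB}\Big)^{1/s}<\frac12(2eA')^{-1/s},
\]
and we take $l=\lfloor(\mu/(2eA'))^{1/s}\rfloor$. By \eqref{gbound}, the $L^2$ norm of $\widehat{\zeta_lf}$ on $\{|\eta|\ge\mu/2\}$ is at most $\mu^Ce^{-l/2}$, and $\nu=o(l)$. On $\{|\eta|<\mu/2\}$ the multiplier of $\Pi$ is at most $e^{-\nu/2}$. With \eqref{poly} we get
\begin{equation}\label{receiver}
\|\Pi(\zeta_lf)(t,x,\cdot)\|\le\mu^Ce^{-\nu/2},\qquad t\le\delta_0,\quad|x|\le1 .
\end{equation}

\emph{Step 4: reduction to the model.} For $\beta\in\{\beta_1,\beta_2\}$ put
\[
\phi=|y|^2+t^{q+1},\qquad\Theta=\beta\lambda\psi-\nu\phi,\qquad w=\chi e^\Theta v,\qquad W=\Pi w .
\]
Call a quantity \emph{negligible} if it is $O(e^{-c'\lambda})$ for some $c'>0$. Since $e^{\beta\lambda\psi}\le e^{C\lambda}$ and $\lambda=o(\nu)$, \eqref{poly} shows that every term with a factor $e^{-\varepsilon\nu}$ is negligible. In particular, for each fixed $\varepsilon>0$ we have:
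\begin{itemize}
\item[(a)] $w$ and $Dw$ are negligible on $\{\phi\ge\varepsilon\}$;
\item[(b)] the parts of $W$ and $DW$ with frequencies $|\eta/\mu-e_1|\ge\varepsilon$ are negligible in $L^2$.
\end{itemize}
We claim that for some $c'>0$,
\begin{equation}\label{claim}
|\mathcal Q_\beta(W,\varphi)|\le\big(o(1)\|W\|_*+Ce^{-c'\lambda}\big)\|\varphi\|_*,\qquad\varphi\in\mathcal H .
\end{equation}
By (b) we may assume that $\hat\varphi$ is supported in $|\eta|\le2\mu$. Then $\|D\varphi\|\le C\|\varphi\|_*$. Also $\|DW\|\le C\|W\|_*$ up to a negligible error.

The operator $\Pi$ is self-adjoint, and it commutes with $D$ and with functions of $(t,x)$. Testing \eqref{weak} with $\chi e^\Theta\Pi\varphi$ gives
\begin{multline}\label{conj}
\int\langle\mathbf A(D-D\Theta)w,(D+D\Theta)\Pi\varphi\rangle-\int b_0w\,\overline{\Pi\varphi}\\
=\int\langle e^\Theta v\,\mathbf AD\chi,(D+D\Theta)\Pi\varphi\rangle+\int e^\Theta\big(cb_1\chi-\langle\mathbf ADv,D\chi\rangle\big)\overline{\Pi\varphi}.
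\end{multline}

Up to factors $O(\mu^C)$, each term on the right has the form $\int\Pi(me^\Theta f)\bar\varphi_1$. Here $m$ is admissible, and $\varphi_1$ is $\varphi$ or a component of $D\varphi$. In each of the four possible cases $\Pi(me^\Theta f)$ is negligible:
\begin{itemize}
\item[(1)] In the term with $b_1$ we have $f=1$, and Lemma \ref{mult} applies.
\item[(2)] If a derivative falls on $\chi_0$, then $\phi$ has a positive lower bound on $\operatorname{supp}m$.
\item[(3)] If a derivative falls on $\chi_1$ and $x\ge T+\frac12$, then $\psi$ has a negative upper bound there.
\item[(4)] If a derivative falls on $\chi_1$ and $-1\le x\le0$, then $mf=m\zeta_lf$. Lemma \ref{mult} and \eqref{receiver} give the bound $e^{C\lambda+o(\nu)-\nu/2}$.
\end{itemize}

On the left of \eqref{conj} we move all coefficients to the factor containing $w$. For admissible $m$, Lemma \ref{mult} gives
\begin{equation}\label{commute}
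\|\Pi(mf)-m\Pi f\|\le o(1)\|\Pi f\| .
\end{equation}
On the support of $w$, the entries of $D\phi$ are $t^{q/2}$ times admissible functions, and $\|\nu t^{q/2}f\|\le(\nu/\mu)\|f\|_*$. So the terms containing $\nu D\phi$ are $o(1)\|W\|_*\|\varphi\|_*$, up to negligible errors. The same is true of the term containing $b_0$.

Given $\varepsilon>0$, write $\mathbf A-\mathbf A_0$ on the support of $w$ as a sum of two admissible matrices. The first has norm at most $\varepsilon$, and the second vanishes near $\{\phi=0\}$. By \eqref{commute} and (a), replacing $\mathbf A$ by $\mathbf A_0$ costs $C\varepsilon\|W\|_*\|\varphi\|_*$ plus a negligible multiple of $\|\varphi\|_*$. By (b), replacing $t^qG(x)\eta\cdot\eta$ by $t^q\mu^2G_{11}(x)$ has the same cost. Since $\psi'=-\gamma$, what remains is $\mathcal Q_\beta(W,\varphi)$. As $\varepsilon$ is arbitrary, \eqref{claim} follows.

\emph{Step 5: the contradiction.} Let $\mathfrak b=\Pi(\chi_3e^{i\mu y_1-\nu|y|^2})\in L^2(\mathbb R^d)$. On $\{|\eta-\mu e_1|\le1\}$ we have $|\hat{\mathfrak b}|\ge C^{-1}\nu^{-d/2}$. So negligible quantities are $o(\|\mathfrak b\|)$. By \eqref{gbound},
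\begin{equation}\label{trace}
W(0,x,y)=e^{\beta\lambda\psi(x)}\chi_2(x)\,a(\lambda(x-T))\,\mathfrak b(y)
\end{equation}
up to an error that is negligible together with its $x$-derivative.

We have $|\lambda\psi|\le C\lambda|x-T|$, and $a$, $a'$ decay faster than any exponential. Rescaling $(t,x-T)$ by $\lambda$ shows that $W_1=e^{-\lambda t}W|_{t=0}$ satisfies $\|W_1\|_*\le C\|\mathfrak b\|$. Apply Lemma \ref{gap} to $W-W_1$ and use \eqref{claim}. This gives
\begin{equation}\label{Wbound}
\|W\|_*\le C\|\mathfrak b\|\quad\text{for both }\beta=\beta_1\text{ and }\beta=\beta_2 .
\end{equation}

The function $V=e^{-\beta\lambda\psi}W=\Pi(\chi e^{-\nu\phi}v)$ does not depend on $\beta$. Define
\[
U_\lambda(t,x)=\|\mathfrak b\|^{-2}\int V(t/\lambda,T+x/\lambda,y)\,\bar{\mathfrak b}(y)\,dy,\qquad\gamma_0=\gamma(T).
\]
We have $\lambda\psi(T+x/\lambda)\to-\gamma_0x$ in $C^1_{\rm loc}$. By \eqref{Wbound}, a subsequence of $U_\lambda$ converges weakly in $H^1$ on bounded subsets of $\{t>0\}$. The limit $U$ satisfies $e^{-\beta\gamma_0x}(|U|+|\nabla U|)\in L^2$ for both values of $\beta$. By \eqref{trace}, $U(0,x)=a(x)$. Finally, take in \eqref{claim}
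\[
\varphi=\|\mathfrak b\|^{-2}e^{-\beta\lambda\psi}\,\tilde\varphi(\lambda t,\lambda(x-T))\,\mathfrak b(y),\qquad\tilde\varphi\in C_c^\infty(\{t>0\}).
\]
In the limit we obtain $U_{tt}+U_{xx}=\gamma_0^{q+2}t^qU$. This contradicts Lemma \ref{nosol}.
\end{proof}

\section{Non-analyticity of the solutions}

Throughout this section $1\le q\le n$ and $1\le s<1+q/2$. For $A\in\mathbb Z^+$, let $\mathcal E_A$ be the set of $h\in\mathcal U$ such that $\Omega_h$ has a normalized solution $(u_h,\Lambda_h)$ satisfying \eqref{gev} and $A^{-1}\le\Lambda_h\le A$.

By the Arzel\`a--Ascoli theorem and Lemma \ref{unique}, $\mathcal E_A$ is closed in $\mathcal U$, and $h\mapsto(u_h\circ F_h,\Lambda_h)$ is continuous from $\mathcal E_A$ to $C^\infty(\bar\Omega_0)\times\mathbb R$. To prove Theorem \ref{thmA} it suffices to show that $\mathcal E_A$ has no interior point. We need two lemmas.

\begin{lemma}\label{diff}
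Suppose that $0$ is an interior point of $\mathcal E_A$, and let $u=u_0$. For $g\in\mathcal X$ let
\[
Y=\partial_\varepsilon F_{\varepsilon g}|_{\varepsilon=0}=-\chi g\nabla\rho/|\nabla\rho|^2,
\]
with $\chi$ as in \eqref{Fh}. Then
\[
u_{\varepsilon g}\circ F_{\varepsilon g}=u+\varepsilon(Sg+Yu)+O(|\varepsilon|^{3/2})\quad\text{in every }C^k(\bar\Omega_0).
\]
Moreover $Sg\in G^s(\mathcal C)$ for a closed collar $\mathcal C$ independent of $g$.
\end{lemma}
\begin{proof}
Let $w_\varepsilon=u_{\varepsilon g}\circ F_{\varepsilon g}$ and $d_\varepsilon=(w_\varepsilon-u,\Lambda_{\varepsilon g}-\Lambda_0)$. Pull the equation back by $F_{\varepsilon g}$. It becomes $\mathcal F(\varepsilon,w_\varepsilon,\Lambda_{\varepsilon g})=0$, where $\mathcal F$ depends smoothly on $\varepsilon$, $z$, $\Lambda$ and the $2$-jet of $w$. The differential of $\mathcal F$ at $(0,u,\Lambda_0)$ sends $(1,\dot w,c)$ to $L(\dot w-Yu)-c(-u)^q$.

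This vanishes for $\dot d=(\dot w,c)$, where $\dot w=Sg+Yu$ and $c$ is the constant in \eqref{lin}. Both $\dot w$ and $w_\varepsilon-u$ vanish on $\partial\Omega_0$ and at $z_0$. By Taylor's formula and Lemma \ref{solve}(i), for each $k$ there is $k'$ such that
\[
\|d_\varepsilon-\varepsilon\dot d\|_{C^k}\le C\big(|\varepsilon|+\|d_\varepsilon\|_{C^{k'}}\big)^2\le C\big(\varepsilon^2+\|d_\varepsilon\|_{C^0}^{3/2}\big).
\]
The second inequality follows by interpolation, since $d_\varepsilon$ is bounded in $C^\infty$. As $d_\varepsilon\to0$, the case $k=0$ gives $\|d_\varepsilon\|_{C^0}\le C|\varepsilon|$. This proves the expansion.

Let $\mathcal C$ be a smooth collar on which the $F_h$ are uniformly of class $G^s$. For large $i$ let $f_i=2^i(w_{2^{-i}}-u)$, so that $f_i\to\dot w$. On $\mathcal C$ we have
\[
|f_{i+1}-f_i|\le C2^{-i/2},\qquad|\nabla^k(f_{i+1}-f_i)|\le2^iC^{k+1}k!^s .
\]
Gorny's inequality \cite{Gorny}, applied on the segments of an interior cone, gives
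\[
\|\nabla^kf\|_\infty\le C^k\big(\|f\|_\infty^{3/4}\|\nabla^{4k}f\|_\infty^{1/4}+k!\|f\|_\infty\big)
\]
on $\mathcal C$, with $C$ independent of $k\ge1$. Hence $|\nabla^k(f_{i+1}-f_i)|\le2^{-i/8}C^{k+1}k!^s$. Summing over $i$ shows that $\dot w\in G^s(\mathcal C)$. Therefore $Sg\in G^s(\mathcal C)$.
\end{proof}

\begin{lemma}\label{dyn}
Let $M$ be a closed connected Riemannian manifold of dimension $2n-1\ge3$, with a contact form $\theta$ and Reeb field $R$. Let $\mathcal V\subset C^\infty(M)$ be a subspace such that the closure of $\mathcal V+\mathbb R$ has finite codimension. Then there is no constant $K$ with the following property.

Each $f\in\mathcal V$ equals $\dot\theta(R)$ for some family of contact forms $\theta_\varepsilon=\theta+\varepsilon\dot\theta+o(\varepsilon)$ in $C^\infty$, whose Reeb flows $\Phi_\varepsilon^\tau$ are $K$-Lipschitz for all $\tau\in\mathbb R$ and all small $\varepsilon\ge0$.
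\end{lemma}
\begin{proof}
Suppose that such a $K$ exists, and write $\Phi^\tau=\Phi_0^\tau$. The uniform closure $\mathbb T$ of $\{\Phi^\tau\}$ is then a compact abelian group of homeomorphisms of $M$.

\emph{Step 1: every $\mathbb T$-orbit is nowhere dense.} An orbit with an interior point is open and closed, so it equals $M$. In that case $\mathbb T$ acts simply transitively. A non-trivial character of $\mathbb T$ then gives a continuous map $E:M\to S^1$ with $E\circ\Phi^\tau=e^{i\alpha\tau}E$ and $\alpha\ne0$.

Let $\tilde E:M\to S^1$ be smooth and close to $E$. The closed form $\xi=-i\,d\tilde E/\tilde E$ satisfies $\int_0^\tau\xi(R)\circ\Phi^{\tau'}d\tau'=\alpha\tau+O(1)$. Integrate against the invariant volume and let $\tau\to\infty$. By Stokes' theorem, since $n\ge2$,
\[
\alpha\int_M\theta\wedge(d\theta)^{n-1}=\int_M\xi(R)\,\theta\wedge(d\theta)^{n-1}=\int_M\xi\wedge(d\theta)^{n-1}=0 .
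\]
This is a contradiction.

\emph{Step 2: choice of the perturbation.} Fix $\tau_0>0$ such that $\Phi^{\tau_0}$ has no fixed point, and let $\delta>0$. By Step 1, a ball of diameter $\delta$ meets infinitely many $\mathbb T$-orbits $O_0,O_1,\dots$. They are disjoint compact sets.

Let $m$ exceed the codimension of $\overline{\mathcal V+\mathbb R}$. For $1\le i\le m$ take a smooth function equal to $1$ near $O_i$ and to $0$ near the other sets among $O_0,\dots,O_m$. Some non-trivial combination $f_*$ of these functions lies in $\overline{\mathcal V+\mathbb R}$. After rescaling and renumbering, $f_*=0$ near $O_0$ and $f_*=1$ near $O_1$.

Choose $p_i\in O_i$, $i=0,1$, with $\operatorname{dist}(p_0,p_1)\le\delta$. For small $\delta'>0$ choose $f\in\mathcal V$ and $c\in\mathbb R$ with $\|f-c-f_*\|_{C^1}\le\delta'$. Let $\theta_\varepsilon$ be the corresponding family.

The form $f\theta-\dot\theta$ annihilates $R$, so it equals $i_Zd\theta$ for a vector field $Z$ in $\ker\theta$. Pull $\theta_\varepsilon$ back by $\exp(\varepsilon Z)$. We may then assume that $\theta_\varepsilon=(1+\varepsilon f)\theta+o(\varepsilon)$ and that the flows are $2K$-Lipschitz. The Reeb field of $\theta_\varepsilon$ is
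\[
R_\varepsilon=(1-\varepsilon f)R+O(\varepsilon|df|)+o(\varepsilon).
\]
Put $\alpha_i=1-\varepsilon(c+i)$ for $i=0,1$. For small $\varepsilon>0$ we get $|R_\varepsilon-\alpha_iR|\le C\delta'\varepsilon$ on a neighbourhood of $O_i$ that does not depend on $\delta'$.

\emph{Step 3: the two orbits drift apart.} Consider the curves
\[
\Gamma_i(\tau)=\Phi^{-\alpha_i\tau}\Phi_\varepsilon^\tau(p_i).
\]
Their speed is at most $CK\delta'\varepsilon$ as long as $\Phi_\varepsilon^\tau(p_i)$ stays in the neighbourhood of $O_i$ just mentioned. Also $\operatorname{dist}(\Phi_\varepsilon^\tau(p_i),O_i)\le K\operatorname{dist}(\Gamma_i(\tau),p_i)$. For small $\delta'$, a continuity argument therefore gives
\[
\operatorname{dist}(\Gamma_i(\tau),p_i)\le CK\delta'\tau_0,\qquad0\le\tau\le\tau_0/\varepsilon .
\]
At $\tau=\tau_0/\varepsilon$, the map $\Phi^{-\alpha_0\tau}\Phi_\varepsilon^\tau$ sends $p_0$ to $\Gamma_0(\tau)$ and $p_1$ to $\Phi^{-\tau_0}(\Gamma_1(\tau))$. This map is $2K^2$-Lipschitz. Hence
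\[
\operatorname{dist}(p_1,\Phi^{-\tau_0}(p_1))\le(2K^2+1)\delta+CK^2\delta'\tau_0 .
\]
The left side has a positive lower bound independent of $\delta$ and $\delta'$. Taking $\delta$ and then $\delta'$ small gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Suppose that some $\mathcal E_A$ contains an open ball. For $h$ in this ball, let $K(h)$ be the supremum over all times of the Lipschitz constant of the Reeb flow of $d^cu_h$ on $\partial\Omega_h$. Apply Lemma \ref{diff} and Theorem \ref{key} with $\rho+h$ in place of $\rho$. They give $K(h)<\infty$.

The function $K(h)$ is lower semicontinuous. By Baire's theorem it is bounded on a smaller ball. After changing $\rho$, we may assume that this ball is centred at $0$.

Let $M$ be a component of $\partial\Omega_0$. For $g\in\mathcal X$ put
\[
\theta_\varepsilon=F_{\varepsilon g}^*(d^cu_{\varepsilon g})|_M .
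\]
For small $\varepsilon$, the Reeb flows of these forms are $K$-Lipschitz, with $K$ independent of $g$. By Lemma \ref{diff} and Cartan's formula, $\theta_\varepsilon=\theta+\varepsilon\dot\theta+o(\varepsilon)$, where
\[
\dot\theta=d^c(Sg)+i_Y\omega+d(\theta(Y)).
\]
On $M$ the field $Y$ is normal, so $\theta(Y)=0$. Also $i_R\omega=-r\,du=0$ on $M$. Hence $\dot\theta(R)=N(Sg)$.

It remains to check that $\mathcal V=\{N(Sg)|_M:\ g\in\mathcal X\}$ satisfies the hypothesis of Lemma \ref{dyn}. The space $\mathcal X$ contains all real Schwartz functions with compactly supported Fourier transform. So its restrictions are dense in $C^\infty(\partial\Omega_0)$.

Let $v$ be smooth with $Lv=0$. Then $v+v(z_0)u$ solves \eqref{lin} for some smooth $g$ and some constant $c$. By Lemma \ref{solve}(i) and $Nu=1$, the function $Nv|_M+v(z_0)$ lies in the closure of $\mathcal V$. By Lemma \ref{solve}(ii), the closure of $\mathcal V+\mathbb R$ therefore has finite codimension. This contradicts Lemma \ref{dyn}.

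So every $\mathcal E_A$ is nowhere dense. Their union is the set in Theorem \ref{thmA}, which is therefore meagre.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AN} S. Agmon and L. Nirenberg. Properties of solutions of ordinary differential equations in Banach space. \emph{Comm. Pure Appl. Math.}, 16:121--239, 1963.
\bibitem{BZ} P. Badiane and A. Zeriahi. The eigenvalue problem for the complex Monge-Amp\`ere operator. \emph{J. Geom. Anal.}, 33, 2023. Corrected version: arXiv:2306.03285.
\bibitem{BG} M. S. Baouendi and C. Goulaouic. Nonanalytic-hypoellipticity for some degenerate elliptic operators. \emph{Bull. Amer. Math. Soc.}, 78:483--486, 1972.
\bibitem{CKNS} L. Caffarelli, J. J. Kohn, L. Nirenberg and J. Spruck. The Dirichlet problem for nonlinear second-order elliptic equations II. \emph{Comm. Pure Appl. Math.}, 38:209--252, 1985.
\bibitem{CLX} H. Chen, W.-X. Li and C.-J. Xu. Gevrey regularity of subelliptic Monge-Amp\`ere equations in the plane. arXiv:0910.1718.
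\bibitem{Christ} M. Christ. The Szeg\H{o} projection need not preserve global analyticity. \emph{Ann. of Math.}, 143:301--330, 1996.
\bibitem{CLM} J. Chu, Y. Liu and N. McCleerey. The eigenvalue problem for the complex Hessian operator on $m$-pseudoconvex manifolds. arXiv:2402.03098.
\bibitem{CH} P. D. Cordaro and A. A. Himonas. Global analytic hypoellipticity of a class of degenerate elliptic operators on the torus. \emph{Math. Res. Lett.}, 1:501--510, 1994.
\bibitem{DZ} M. Derridj and C. Zuily. R\'egularit\'e analytique et Gevrey d'op\'erateurs elliptiques d\'eg\'en\'er\'es. \emph{J. Math. Pures Appl.}, 52:65--80, 1973.
\bibitem{Friedman} A. Friedman. On the regularity of the solutions of nonlinear elliptic and parabolic systems of partial differential equations. \emph{J. Math. Mech.}, 7:43--59, 1958.
\bibitem{Gorny} A. Gorny. Contribution \`a l'\'etude des fonctions d\'erivables d'une variable r\'eelle. \emph{Acta Math.}, 71:317--358, 1939.
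\bibitem{GL} C. R. Graham and J. M. Lee. Smooth solutions of degenerate Laplacians on strictly pseudoconvex domains. \emph{Duke Math. J.}, 57:697--720, 1988.
\bibitem{HHW} J. Hong, G. Huang and W. Wang. Existence of global smooth solutions to Dirichlet problem for degenerate elliptic Monge-Amp\`ere equations. \emph{Comm. Partial Differential Equations}, 36:635--656, 2011.
\bibitem{Hormander} L. H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I}. Springer, 1983.
\bibitem{HL} G. Huang and Y. L\"u. Analyticity of the solutions to degenerate Monge-Amp\`ere equations. arXiv preprint, December 2020.
\bibitem{KN} J. J. Kohn and L. Nirenberg. Non-coercive boundary value problems. \emph{Comm. Pure Appl. Math.}, 18:443--492, 1965.
\bibitem{Komatsu} H. Komatsu. The implicit function theorem for ultradifferentiable mappings. \emph{Proc. Japan Acad. Ser. A}, 55:69--72, 1979; Ultradifferentiability of solutions of ordinary differential equations. \emph{Ibid.}, 56:137--142, 1980.
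\bibitem{LS} N. Q. Le and O. Savin. Schauder estimates for degenerate Monge-Amp\`ere equations and smoothness of the eigenfunctions. \emph{Invent. Math.}, 207:389--423, 2017.
\bibitem{Lions} P.-L. Lions. Two remarks on Monge-Amp\`ere equations. \emph{Ann. Mat. Pura Appl.}, 142:263--275, 1985.
\bibitem{Metivier} G. M\'etivier. Une classe d'op\'erateurs non hypoelliptiques analytiques. \emph{Indiana Univ. Math. J.}, 29:823--860, 1980.
\bibitem{Morrey} C. B. Morrey. On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations I, II. \emph{Amer. J. Math.}, 80:198--237, 1958.
\bibitem{MN} C. B. Morrey and L. Nirenberg. On the analyticity of the solutions of linear elliptic systems of partial differential equations. \emph{Comm. Pure Appl. Math.}, 10:271--290, 1957.
\bibitem{OR} O. A. Oleinik and E. V. Radkevich. \emph{Second Order Equations with Nonnegative Characteristic Form}. Plenum Press, 1973.
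\bibitem{QY} G. Qiu and J. Yan. Boundary regularity of $k$-Hessian eigenfunctions. arXiv:2610.31445.
\bibitem{Savin} O. Savin. A localization theorem and boundary regularity for a class of degenerate Monge-Amp\`ere equations. \emph{J. Differential Equations}, 256:327--388, 2014.
\bibitem{Tso} K. Tso. On a real Monge-Amp\`ere functional. \emph{Invent. Math.}, 101:425--448, 1990.
\end{thebibliography}

\end{document}
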